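\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Eh}{L}
\DeclareMathOperator{\CR}{cr}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Irrational Seshadri Constants over $\QQ$]
{Irrational Seshadri Constants over $\QQ$ and Numerical Adjunction on Weighted Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

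\keywords{Seshadri constant, weighted projective plane, adjoint conditions, elementary transformation, Nagata's conjecture}
\subjclass[2020]{14C20, 14E07, 14J26, 14G25}

\begin{document}

\begin{abstract}
We construct smooth projective surfaces over $\QQ$ with an ample line bundle whose Seshadri constant at a rational
point is irrational. The surfaces are explicit blow-ups of the plane, and the constants generate all real quadratic
fields. Earlier examples of irrational Seshadri constants need very general complex parameters. We also obtain a sharp
Nagata-type inequality on every weighted projective plane, and a Numerical Adjunction Formula on $\PP^2_{(1,1,2)}$
that does not assume the existence of a curve with the prescribed singularities.
\end{abstract}

\maketitle

\section{Introduction}
Our subject is the number of conditions that prescribed singular points impose on the curves of a given degree in a
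weighted projective plane. We are interested in points with algebraic coordinates, where genericity cannot be invoked.
The approach combines the birational geometry of the quadric cone with a $2$-adic estimate.

Let $w=(w_0,w_1,w_2)$ be pairwise coprime positive integers, and put $\bar w=w_0w_1w_2$ and $|w|=w_0+w_1+w_2$. The
dimension $\Eh_w(d)=h^0(\PP^2_w;\cO(d))$ counts the lattice points of a rational triangle. Cogolludo-Agust\'in,
Mart\'in-Morales and Ortigas-Galindo~\cite{CMO} proved that an irreducible curve $C\subset\PP^2_w$ of degree $d$ satisfies
\begin{equation}\label{eq-CMO}
\Eh_w(d-|w|)=g(C)+\sum_{P\in\Sing(C)}\kappa_P(C),
\end{equation}
where $\kappa_P$ is the number of adjoint conditions at $P$. Thus the singularities of an \emph{existing} curve impose
independent conditions on its adjoints. Formula~\eqref{eq-CMO} does not tell which singularities exist in a given
degree. For one point, the asymptotic answer is encoded in the \emph{Seshadri constant}
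\begin{equation}\label{eq-sesh}
\eps(L;P):=\inf_{C\ni P}\frac{L\cdot C}{\mult_PC}\ \leq\ \sqrt{L^2}
\end{equation}
of a nef divisor $L$ at a smooth point $P$ of a projective surface. Here $C$ runs over the irreducible curves through $P$.

For a long time it was unknown whether $\eps(L;P)$ can be irrational for $L$ ample (see~\cite[Remark~5.1.13]{Laz}). The
first examples were found in 2026 by Laface and Ugaglia~\cite{LU}, building on work of Dionne and Roth~\cite{DR}; more
are given in~\cite{MMSZ}. Others come from OpenAI's proof of Nagata's conjecture (see~\cite{OAI,Tev,Rol,Ito}). In all of
these the surface or the point is \emph{very general}, that is, it is taken outside a countable union of proper
subvarieties of a parameter space. Such a union might contain every algebraic point. To our knowledge no example was
known in which both the surface and the point are defined over a number field.

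For weighted projective planes this gap matters. The torus acts transitively on its open orbit, so the rational point
$[1:1:1]\in\PP^2_w$ is already a very general one. Its Seshadri constant is expected to be irrational for weights such
as $(9,10,13)$, see~\cite{KM,CK,GGK}. We do not settle that problem, nor Nagata's conjecture over $\overline\QQ$. We do
prove that irrational Seshadri constants occur over $\QQ$.

Fix an integer $s\geq4$. The number $N:=s(s-2)=(s-1)^2-1$ is not a square. Put
\begin{equation}\label{eq-data}
(\tau_1,\tau_2,\tau_3,\tau_4):=\left(8,4,\tfrac14,\tfrac18\right),\qquad (c_1,c_2,c_3,c_4):=(3,-1,1,-3),
\end{equation}
and consider the following reduced subscheme of $\PP^2$. It is defined over $\QQ$ and has $8s$ complex points:
$$
Z_s:=\bigcup_{i=1}^4\ \{x_1^s=\tau_ix_0^s,\ \ x_2^2=c_ix_0x_1\}.
$$
Our main result reads as follows.

\begin{thm}\label{thm-main}
Let $X$ be the blow-up of $\PP^2$ along $Z_s$, let $H$ be the pull-back of a line, and let $E_X$ be the exceptional
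divisor. Then $L:=2sH-E_X$ is ample, and at the point $P=[0:0:1]$ one has
$$\eps(L;P)=\sqrt{L^2}=2\sqrt{s(s-2)}\notin\QQ.$$
\end{thm}

For $s=4$ these are the octics through $32$ points, and the constant is $4\sqrt2$. By varying $s$ and passing to covers
one obtains the next statement.

\begin{cor}\label{cor-fields}
Every real quadratic field is generated by the Seshadri constant of an ample divisor at a $\QQ$-point of a smooth
projective surface over $\QQ$. One can take the surface to be rational. Alternatively, one can take the divisor to be
the canonical one.
\end{cor}

Theorem~\ref{thm-main} has a version for arbitrary weights. The morphism
$$\varphi_w:\PP^2_w\to\PP^2,\qquad [x_0:x_1:x_2]\mapsto[x_0^{w_1w_2}:x_1^{w_0w_2}:x_2^{w_0w_1}],$$
has degree $\bar w$, and $Z_{s,w}:=\varphi_w^{-1}(Z_s)$ consists of $8s\bar w$ smooth points. At the cyclic quotient point
$P=[0:0:1]$ we use the weighted multiplicity $\nu_P(f)$, which is the $(w_0,w_1)$-order of $f(x_0,x_1,1)$.

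\begin{thm}\label{thm-weights}
Every nonzero quasi-homogeneous polynomial $f$ of degree $d>0$ on $\PP^2_w$ satisfies
$$2\sqrt{s(s-2)}\;\nu_P(f)+\sum_{Q\in Z_{s,w}}\mult_Q(f)<2sd.$$
The coefficient of $\nu_P(f)$ cannot be increased.
\end{thm}

The proofs take place on the quadric cone, which contains the $4s$ points
\begin{equation}\label{eq-W}
W_s:=\bigcup_{i=1}^4\ \{x_1^s=\tau_ix_0^s,\ \ x_2=c_ix_0x_1\}\subset\PP^2_{(1,1,2)}.
\end{equation}
Here the asymptotic statement can be refined to an exact one. An ordinary $m$-fold point on a smooth surface has
$\kappa=\binom m2$, and a germ of $2n$ distinct lines through the vertex $P$ has $\kappa=n^2$. The next result shows that
these conditions have maximal rank, whether or not a curve with such singularities exists.

\begin{thm}[Numerical Adjunction Formula]\label{thm-adj}
Let $w=(1,1,2)$, $m\geq1$, $n\geq0$, and $d=2sm$. The quasi-homogeneous polynomials $f$ of degree $d-|w|$ with
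$\nu_P(f)\geq2n$ and $\mult_Q(f)\geq m-1$ for all $Q\in W_s$ form a vector space of dimension
$$\max\left\{0,\ \Eh_w(d-|w|)-4s\binom m2-n^2\right\}=\max\{0,\ Nm^2-n^2+1\}.$$
\end{thm}

A usual way to certify that a class is nef is to check it in positive characteristic (see e.g.~\cite{GGK,PS}). Our last
result shows that, apart from finitely many possible exceptions, no prime certifies Theorem~\ref{thm-main}.

\begin{thm}\label{thm-mod}
Let $\ell$ be a prime not dividing $2\cdot3\cdot5\cdot7\cdot31\cdot s$. The Seshadri constant at $P$ of the reduction of
$(X,L)$ modulo $\ell$, computed over $\overline\FF_\ell$, is strictly smaller than $2\sqrt{s(s-2)}$.
\end{thm}

We briefly describe the method and what it owes to earlier work. Theorem~\ref{thm-main} amounts to the nefness of a
class of square zero, which we obtain as a limit of rulings. Limits of this kind appear, for general points,
in~\cite{CMR} and~\cite{DR}, and our class is numerically one of those studied in~\cite{DR}. The idea of following the
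rulings explicitly on orbits of a cyclic group is taken from~\cite[\S1.1]{LU}. There two orbits are used, the parameters
change by monomials, and a Seshadri constant arises only after a reflection and a deformation to very general points.
Passing local positivity through a ramified cover is the theme of~\cite{Rol}.

Two ingredients are new. First, we start on the quadric cone, where the limit class already measures positivity at the
vertex, so that no deformation is needed. Second, on the cone two orbits do not give an ample divisor
(Remark~\ref{rem-two}), so we use four. The recursion is then no longer monomial, and we control it by means of a cone of
$2$-adic valuations that it preserves.

In \S\ref{sec-prel} we collect the facts needed about covers, elementary transformations and the blown-up cone, and
we prove the positivity statement behind the ampleness of $L$. The recursion is studied in \S\ref{sec-conf} and
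illustrated for $s=4$ in \S\ref{sec-ex}. All the results stated above are proved in \S\ref{sec-proofs}.

\section{Definitions and Preliminaries}\label{sec-prel}
Curves, ampleness and nefness are considered over $\CC$, except in the proof of Theorem~\ref{thm-mod}. A divisor and its
pull-back to a blow-up are denoted by the same letter.

\subsection{Seshadri constants and finite covers}
Let $E_P$ be the exceptional curve of the blow-up of a smooth point $P$. For $L$ nef, \eqref{eq-sesh} is equivalent to
$$\eps(L;P)=\max\{t\geq0\mid L-tE_P\text{ is nef}\},$$
see~\cite[\S5.1]{Laz}. Recall that the nef cone is closed, and that a real class is nef if and only if its pull-back by
a finite surjective morphism is nef.

\begin{lemma}\label{lem-cover}
Let $\varphi:X'\to X$ be a finite morphism of smooth projective surfaces with $\varphi^{-1}(P)=\{P'\}$. Suppose that in
local coordinates at $P'$ and $P$ it is given by $(z_1,z_2)\mapsto(z_1^2,z_2^2)$. Then
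$\eps(\varphi^*L;P')=2\eps(L;P)$ for every nef $L$.
\end{lemma}

\begin{proof}
On the blow-up of $P'$, the ideal $(z_1^2,z_2^2)$ generates the ideal of $2E_{P'}$. Hence $\varphi$ lifts to a morphism
between the two blow-ups that pulls $E_P$ back to $2E_{P'}$. This lift is finite, since it has degree two on $E_{P'}$.
\end{proof}

\subsection{Elementary transformations}
Denote by $\Sigma_e$ the Hirzebruch surface with a section of self-intersection $-e$. The following lemma is classical
(cf.~\cite[\S1.1]{LU}).

\begin{lemma}\label{lem-elm}
Let $\pi:\Sigma_e\to\PP^1$ be a ruling with fiber $F$, and let $M$ be a line bundle with $M\cdot F=1$ and $M^2=r>0$. Let $Y$
be the blow-up of $r$ points $Q_1,\dots,Q_r$ lying on distinct fibers, with exceptional curves $E_1,\dots,E_r$. Suppose that
$f,g\in H^0(\Sigma_e;M)$ vanish at all the $Q_j$ and are linearly independent on some fiber.

Then $f/g$ defines a morphism $Y\to\PP^1$ whose fibers have class $M-\sum_jE_j$, and
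$$(\pi,f/g):Y\to\PP^1\times\PP^1$$
is the blow-up of $r$ distinct points. Its exceptional curves are the strict transforms of the fibers through the $Q_j$.
\end{lemma}

\begin{proof}
The bundle $\pi_*M$ has rank two and degree $r$, and $f\wedge g$ is a nonzero section of its determinant. This section
vanishes at the $r$ points $\pi(Q_j)$, so all its zeros are simple. If $f$ and $g$ had a common horizontal component, then
$f\wedge g$ would be zero. A common fiber would give a multiple zero. Thus $\{f=0\}$ and $\{g=0\}$ have no common
component. Since $M^2=r$, they meet exactly at the $Q_j$, and transversally. This proves the first claim.

The morphism $(\pi,f/g)$ is birational because $M\cdot F=1$. It contracts the $r$ disjoint $(-1)$-curves of classes
$F-E_j$. Since $Y$ has Picard number $r+2$, it contracts nothing else.
\end{proof}

\subsection{The blown-up quadric cone}\label{sec-cone}
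Let $\Sigma_2\to\PP^2_{(1,1,2)}$ be the minimal resolution, with exceptional curve $\Gamma$. We use the affine coordinates
$y=x_1/x_0$ and $t=x_2/x_0^2$. The ruling is given by $y$, and its class is denoted by $F_0$. The pull-back of $\cO(2)$ is
$\sigma:=\Gamma+2F_0$, so that
$$\sigma^2=2,\qquad\sigma\cdot\Gamma=0,\qquad\Gamma^2=-2.$$
A polynomial $f$ of degree $2k$ is a section of $k\sigma$, and it vanishes along $\Gamma$ to order $\nu_P(f)/2$.

From now on $Y$ denotes the blow-up of $\Sigma_2$ at the $4s$ points of~\eqref{eq-W}. They lie on distinct fibers. Let $E$
be the sum of the exceptional curves. The canonical class of $Y$ is $K=-2\sigma+E$. Define
\begin{equation}\label{eq-xi}
\Lambda:=s\sigma-E,\qquad\xi:=\Lambda-\sqrt N\,\Gamma.
\end{equation}
Using $E^2=-4s$ one finds
\begin{equation}\label{eq-numbers}
\Lambda^2=2N,\qquad\Lambda\cdot\Gamma=K\cdot\Lambda=K\cdot\Gamma=0,\qquad\xi^2=K\cdot\xi=0.
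\end{equation}

\begin{prop}\label{prop-ample}
Every irreducible curve $C\neq\Gamma$ on $Y$ satisfies $\Lambda\cdot C>0$.
\end{prop}

\begin{proof}
The curve $x_2=c_ix_0x_1$ has class $\sigma$ and contains exactly $s$ points of $W_s$. Let $\sigma_i$ be its strict
transform. Then
\begin{equation}\label{eq-conics}
\Lambda=(s-4)\sigma+\sigma_1+\sigma_2+\sigma_3+\sigma_4,\qquad\Lambda\cdot\sigma_i=s.
\end{equation}
The components of $E$ have degree one with respect to $\Lambda$. So we may assume that $C$ is the strict transform of a
curve $\{f=0\}$ of degree $d\geq1$, and that it is different from the $\sigma_i$. By~\eqref{eq-conics},
$\Lambda\cdot C\geq0$, and equality forces $C$ to be disjoint from all the $\sigma_i$.

In that case all $d$ zeros of the binary form $f(x_0,x_1,c_ix_0x_1)$ satisfy $y^s=\tau_i$. Its extreme coefficients are
$f(1,0,0)$ and $f(0,1,0)$. Hence both are nonzero, and
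$$\left|\frac{f(1,0,0)}{f(0,1,0)}\right|=\tau_i^{d/s}\qquad\text{for }i=1,\dots,4.$$
This is impossible, since the left-hand side does not depend on $i$.
\end{proof}

\begin{remark}\label{rem-two}
With two orbits of $s$ points instead of four, $\sigma_1+\sigma_2$ would be anticanonical. A class orthogonal to $K$ could
then not be positive on both curves.
\end{remark}

Finally we relate $Y$ to the surface $X$ of Theorem~\ref{thm-main}. The map $[x_0:x_1:x_2]\mapsto[x_0:x_1:x_2^2]$ from $\PP^2$
to $\PP^2_{(1,1,2)}$ induces a double cover $\Sigma_1\to\Sigma_2$, branched along $\Gamma$ and $\{x_2=0\}$. The set $W_s$
avoids the branch locus, and its preimage is $Z_s$. Thus, if $\widehat X$ is the blow-up of $X$ at $P$, there is a finite
double cover $\rho:\widehat X\to Y$ with
\begin{equation}\label{eq-rho}
\rho^*\Gamma=2E_P,\qquad\rho^*\Lambda=L,\qquad\rho^*\xi=L-2\sqrt N\,E_P.
\end{equation}

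\section{Admissible configurations of points}\label{sec-conf}
The aim of this section is to present $Y$ as a blow-up of $\PP^1\times\PP^1$ in infinitely many ways. Each presentation is
obtained from the previous one by Lemma~\ref{lem-elm}. The work lies in checking the hypotheses of that lemma at every step.

\subsection{A recursion and its $2$-adic behavior}
Let $\val$ be the $2$-adic valuation of $\QQ$.

\begin{dfn}\label{def-adm}
A pair $(u,v)\in(\QQ^*)^4\times(\QQ^*)^4$ is \emph{symmetric} if $u_{5-i}=u_i^{-1}$ and $v_{5-i}=v_i^{-1}$ for all $i$. Its
\emph{type} $(a,b,\alpha,\beta)\in\ZZ^4$ is defined by
$$\val(u_1)=a+b,\qquad\val(u_2)=b,\qquad\val(v_1)=-\alpha-\beta,\qquad\val(v_2)=-\beta.$$
A symmetric pair is \emph{admissible} if
\begin{equation}\label{eq-adm}
0<2\alpha<a\qquad\text{and}\qquad0<\beta<b<(s-1)\beta.
\end{equation}
Its \emph{configuration} is
$$Z(u,v):=\bigcup_{i=1}^4\ \{(x,y)\in\PP^1\times\PP^1\mid y^s=u_i,\ x=v_iy\}.$$
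\end{dfn}

For an admissible pair the $u_i$ have distinct valuations. Hence $Z(u,v)$ consists of $4s$ points with distinct
$y$-coordinates.

\begin{notation}\label{not-z}
Given an admissible pair, set
$$h_i:=\frac1{v_i\prod_{j\neq i}(u_i-u_j)},\qquad z:=\frac{\sum_ih_iu_i}{\sum_ih_i},$$
and define a new pair $(u',v')$ by
\begin{equation}\label{eq-rec}
v'_{5-i}:=u_iv_i\,\frac{1-zu_i}{u_i-z},\qquad u'_{5-i}:=\frac{u_i}{(v'_{5-i})^s}.
\end{equation}
\end{notation}

\begin{prop}\label{prop-val}
Let $(u,v)$ be admissible of type $(a,b,\alpha,\beta)$. Then $z$ is well defined, it is different from $0$ and from all the
$u_i$, and $(u',v')$ is an admissible pair of type
\begin{equation}\label{eq-type}
(a',b',\alpha',\beta')=\big((s-1)a-s\alpha,\ \ s\beta-b,\ \ a-\alpha,\ \ \beta\big).
\end{equation}
\end{prop}

\begin{proof}
The valuations of $u_1,\dots,u_4$ are $a+b>b>-b>-a-b$. Therefore $\val(u_i-u_j)=\val(u_j)$ for $i<j$, and one obtains the
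following table.
$$
\begin{array}{|c||c|c|c|c|}
\hline
i&1&2&3&4\\ \hline\hline
\val(h_i)-(a+b)&\alpha+\beta&\beta&2b-\beta&2a+2b-\alpha-\beta\\ \hline
\val(h_iu_i)-(a+b)&a+b+\alpha+\beta&b+\beta&b-\beta&a+b-\alpha-\beta\\ \hline
\end{array}
$$
Since $a>\alpha>0$ and $b>\beta>0$, the first row attains its minimum only at $i=2$, and the second one only at $i=3$. So
both sums defining $z$ are nonzero, and
$$\val(z)=b-2\beta,\qquad\text{whence}\qquad-b<\val(z)<b.$$
In particular $z\neq u_i^{\pm1}$ for all $i$, and~\eqref{eq-rec} defines nonzero rational numbers. Replacing $T$ by $T^{-1}$
inverts $(1-zT)/(T-z)$, so $(u',v')$ is symmetric.

For $i=1,2$ one has $\val(1-zu_i)=0$ and $\val(u_i-z)=b-2\beta$. It follows that
\begin{align*}
\val(v'_4)&=a-\alpha+\beta,&\val(u'_4)&=a+b-s(a-\alpha+\beta),\\
\val(v'_3)&=\beta,&\val(u'_3)&=b-s\beta.
\end{align*}
By symmetry this gives~\eqref{eq-type}.

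It remains to check~\eqref{eq-adm} for the new type. The map $b\mapsto s\beta-b$ preserves the open interval
$(\beta,(s-1)\beta)$. Clearly $\alpha'>0$. Finally,
$$a'-2\alpha'=(s-3)(a-2\alpha)+(s-4)\alpha>0,$$
because $s\geq4$.
\end{proof}

\subsection{Geometric meaning of the recursion}
For polynomials $Q$ and $R$ of degrees at most one and two respectively, write $Q^*(T):=TQ(T^{-1})$ and
$R^*(T):=T^2R(T^{-1})$. We will also use the cross-ratio
$$\CR(q):=\frac{(q_1-q_2)(q_3-q_4)}{(q_1-q_3)(q_2-q_4)}.$$
If the valuations of $q_1,\dots,q_4\in\QQ^*$ are strictly monotone, then
\begin{equation}\label{eq-cr}
\val(\CR(q))=|\val(q_2)-\val(q_3)|.
\end{equation}

\begin{prop}\label{prop-step}
Let $(u,v)$ be admissible and let $(x,y):S\to\PP^1\times\PP^1$ be the blow-up of $Z(u,v)$, with exceptional divisor $E_S$.
Let $F_x$ and $F_y$ be the classes of the fibers of $x$ and $y$. Then there is a morphism $y':S\to\PP^1$, with fibers of
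class $F_x+2sF_y-E_S$, such that $(y,y'):S\to\PP^1\times\PP^1$ is the blow-up of $Z(u',v')$.
\end{prop}

\begin{proof}
Let $Q(T):=T-z$, and let $R$ be the polynomial of degree at most three with $R(u_i)=Q(u_i)/v_i$ for all $i$. By Lagrange's
formula its cubic coefficient is $\sum_ih_i(u_i-z)=0$. Thus $R=r_0+r_1T+r_2T^2$. Note that $R(u_i)\neq0$.

We claim that $r_0r_2\neq0$. The quadruples $(u_i)$, $(v_i)$ and $(u_iv_i)$ have strictly monotone valuations.
By~\eqref{eq-cr} their cross-ratios have valuations $2b$, $2\beta$ and $2b-2\beta$. If $r_2=0$, then $Q/R$ is a M\"obius
transformation sending $u_i$ to $v_i$, and so $\beta=b$. If $r_0=0$, then $TQ/R$ is a M\"obius transformation sending $u_i$
to $u_iv_i$, and so $\beta=0$. Both cases contradict~\eqref{eq-adm}.

Consider the following sections of $M:=F_x+2sF_y$, which has $M^2=4s$:
$$f:=xR(y^s)-yQ(y^s),\qquad g:=xy^{s-1}Q^*(y^s)-R^*(y^s).$$
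At a point with $y^s=u_i$ and $x=v_iy$ one has
$$f=y\big(v_iR(u_i)-Q(u_i)\big)=0,\qquad g=u_i^2\big(v_iQ(u_{5-i})-R(u_{5-i})\big)=0,$$
where the symmetry of $(u,v)$ is used for $g$. On the fiber $y=0$ the two sections restrict to $r_0x$ and $-r_2$, which are
linearly independent. So Lemma~\ref{lem-elm} applies to the ruling $y$, and we set $y':=f/g$.

On a fiber with $y^s=u_i$ the sections $f$ and $g$ are proportional, and $Q^*(u_i)=1-zu_i\neq0$. Comparing the coefficients
of $x$, the value of $y'$ on the strict transform of this fiber is
$$\frac{R(u_i)}{y^{s-1}Q^*(u_i)}=\frac{y\,(u_i-z)}{u_iv_i(1-zu_i)}=\frac y{v'_{5-i}}.$$
Hence the centers of the blow-up $(y,y')$ are the points with $(y')^s=u'_{5-i}$ and $y=v'_{5-i}\,y'$ for some $i$. They form
the set $Z(u',v')$.
\end{proof}

The constants~\eqref{eq-data} were chosen so that the first transformation of $Y$ produces an admissible pair.

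\begin{prop}\label{prop-start}
There is a morphism $y':Y\to\PP^1$, with fibers of class $\Gamma+(2s+1)F_0-E$, such that $(y,y'):Y\to\PP^1\times\PP^1$ is the
blow-up of $Z(u,v)$ for an admissible pair $(u,v)$ of type $(s-1,s-2,1,1)$.
\end{prop}

\begin{proof}
Let
$$Q(T):=111T-34,\qquad R(T):=\frac{10208T^2-53397T+12130}{93}.$$
Then $R(\tau_i)=c_iQ(\tau_i)$ for all $i$, the four values being $2562$, $-410$, $-\frac{25}4$ and $\frac{483}8$.

The class $M:=\Gamma+(2s+1)F_0$ on $\Sigma_2$ has $M^2=4s$. Its sections are the polynomials $A(y)t+B(y)$ with
$\deg A\leq2s-1$ and $\deg B\leq2s+1$. Two of them are
$$f:=tQ(y^s)-yR(y^s),\qquad g:=ty^{s-1}Q^*(y^s)+R^*(y^s).$$
Recall that $\tau_{5-i}=\tau_i^{-1}$ and $c_{5-i}=-c_i$. At a point with $y^s=\tau_i$ and $t=c_iy$ one gets
$$f=y\big(c_iQ(\tau_i)-R(\tau_i)\big)=0,\qquad g=\tau_i^2\big(c_iQ(\tau_{5-i})+R(\tau_{5-i})\big)=0.$$
On the fiber $y=0$ the two sections restrict to $-34t$ and $10208/93$. So Lemma~\ref{lem-elm} applies, and we set $y':=f/g$.

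On the strict transform of a fiber with $y^s=\tau_i$, the value of $y'$ is $yQ(\tau_i)/(\tau_iQ^*(\tau_i))$. Therefore the
centers of $(y,y')$ form the configuration of the symmetric pair
$$v_{5-i}:=\tau_i\,\frac{111-34\tau_i}{111\tau_i-34},\qquad u_{5-i}:=\frac{\tau_i}{v_{5-i}^s}.$$
Explicitly,
\begin{equation}\label{eq-first}
v_1=-\frac{61}{92},\qquad v_2=-\frac{41}{10},\qquad u_1=\frac1{8v_1^s},\qquad u_2=\frac1{4v_2^s}.
\end{equation}
These numbers have valuations $-2$, $-1$, $2s-3$ and $s-2$. The type is thus $(s-1,s-2,1,1)$, which
satisfies~\eqref{eq-adm} since $s\geq4$.
\end{proof}

\section{An introductory example}\label{sec-ex}
Before turning to the general proof, we look at the case $s=4$. Here $Z_4\subset\PP^2$ is the union of the four sets of
eight points
\begin{align*}
&\{x_1^4=8x_0^4,\ x_2^2=3x_0x_1\},&&\{x_1^4=4x_0^4,\ x_2^2=-x_0x_1\},\\
&\{4x_1^4=x_0^4,\ x_2^2=x_0x_1\},&&\{8x_1^4=x_0^4,\ x_2^2=-3x_0x_1\}.
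\end{align*}
The pair~\eqref{eq-first} has type $(3,2,1,1)$. By~\eqref{eq-type}, the $n$-th pair in the recursion has type
$(2n+1,2,n,1)$, so the process never stops.

Each step produces a new ruling of $Y$. Its pull-back by $\rho$ is a pencil of plane curves of some degree $d$, with
multiplicity $m$ at the points of $Z_4$ and multiplicity $\mu$ at $P$. The first ones are listed in Table~\ref{tab}, starting
with the lines through $P$.

\begin{table}[h]
\caption{The first pencils for $s=4$}\label{tab}
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$n$&0&1&2&3\\ \hline\hline
$d$&1&9&57&337\\ \hline
$m$&0&1&7&42\\ \hline
$\mu$&1&7&41&239\\ \hline
$(8d-32m)/\mu$&$8$&$40/7$&$232/41$&$1352/239$\\ \hline
\end{tabular}
\end{table}

The last row contains the quotients $L\cdot C/\mult_PC$. They are upper bounds for $\eps(L;P)$ approaching
$4\sqrt2=5.65685\ldots$; for instance, $1352/239=5.65690\ldots$. The same pencils also give the lower bound. They have no
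base points on $\widehat X$, so their classes are nef, and the rays they span converge to the ray of $L-4\sqrt2E_P$. The next
section carries this out for every $s$.

\section{Proof of the main results}\label{sec-proofs}
Set $F_{-1}:=\Gamma+F_0$, and define classes on $Y$ by
\begin{equation}\label{eq-Fn}
F_{n+1}:=(2s-2)F_n-F_{n-1}-K,\qquad n\geq0.
\end{equation}
The classes $G_n:=(2s-4)F_n-K$ satisfy the homogeneous recurrence $G_{n+1}=(2s-2)G_n-G_{n-1}$, with
$$G_{-1}=\Lambda+(s-2)\Gamma,\qquad G_0=\Lambda-(s-2)\Gamma.$$
Its characteristic roots are $\lambda^{\pm1}$, where $\lambda:=s-1+\sqrt N>1$. From $\lambda+\lambda^{-1}=2s-2$ one gets
$(\lambda-1)^2/(\lambda+1)^2=(s-2)/s$, that is, $\sqrt N\,(\lambda-1)/(\lambda+1)=s-2$. Writing
$\bar\xi:=\Lambda+\sqrt N\,\Gamma$, it follows that
\begin{equation}\label{eq-closed}
(2s-4)F_n-K=\frac{\lambda^{n+1}\xi+\lambda^{-n}\bar\xi}{\lambda+1}\qquad\text{for all }n\geq-1.
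\end{equation}
Indeed, both sides satisfy the same recurrence, and they agree for $n=-1$ and $n=0$.

\begin{prop}\label{prop-nef}
The class $\xi$ is nef on $Y$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop-start} once, and then Propositions~\ref{prop-val} and~\ref{prop-step} repeatedly. This gives
morphisms $y_0=y,y_1,y_2,\dots$ from $Y$ to $\PP^1$ such that, for each $n\geq1$, the map $(y_{n-1},y_n)$ is the blow-up of
the configuration of an admissible pair.

We check by induction that the fibers of $y_n$ have class $F_n$. Since $E=K+2F_{-1}+2F_0$, the fibers of $y_1$ have class
$F_{-1}+2sF_0-E=F_1$. For $n\geq1$, the exceptional divisor of $(y_{n-1},y_n)$ is $K+2F_{n-1}+2F_n$. By
Proposition~\ref{prop-step}, the fibers of $y_{n+1}$ then have class
$$F_{n-1}+2sF_n-(K+2F_{n-1}+2F_n)=F_{n+1}.$$
Thus $F_n$ is nef for all $n\geq0$. By~\eqref{eq-closed}, the classes $\lambda^{-n}F_n$ converge to a positive multiple of
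$\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
One has $L^2=4s^2-8s=4N>0$. Let $C\subset X$ be an irreducible curve. Its strict transform on $\widehat X$ is not
$E_P=\rho^{-1}(\Gamma)$, so its image in $Y$ is a curve different from $\Gamma$. By~\eqref{eq-rho} and
Proposition~\ref{prop-ample}, $L\cdot C>0$. Hence $L$ is ample by the Nakai--Moishezon criterion.

By~\eqref{eq-rho} and Proposition~\ref{prop-nef}, the class $L-2\sqrt NE_P$ is nef. So $\eps(L;P)\geq2\sqrt N=\sqrt{L^2}$, and
the opposite inequality is part of~\eqref{eq-sesh}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-fields}]
Let $D>1$ be squarefree. Pell's equation $(s-1)^2-Dk^2=1$ has a solution with $s\geq4$ and $k\geq1$. For this $s$,
Theorem~\ref{thm-main} gives $\eps(L;P)=2k\sqrt D$ on the rational surface $X$.

For the last claim, choose $j$ so large that $A_1:=jL-K_X$ and $A_2:=jL$ are very ample. By Bertini's theorem, and since
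$\QQ$ is infinite, there are sections $b_i$ of $2A_i$, defined over $\QQ$, whose zero sets are smooth, contain $P$, and meet
transversally. The equations $z_1^2=b_1$, $z_2^2=b_2$ define a smooth irreducible cover $\varphi:X'\to X$ of degree four
over $\QQ$. Its canonical divisor
$$K_{X'}=\varphi^*(K_X+A_1+A_2)=2j\,\varphi^*L$$
is ample. The only point $P'$ over $P$ is rational, and Lemma~\ref{lem-cover} yields $\eps(K_{X'};P')=8jk\sqrt D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weights}]
Assume first that $w=(1,1,1)$. Intersecting the strict transform of $\{f=0\}$ on $\widehat X$ with the nef class
$L-2\sqrt NE_P$ gives the inequality with $\leq$ in place of $<$. Equality is impossible if $\nu_P(f)>0$, because $\sqrt N$
is irrational. It is also impossible if $\nu_P(f)=0$, because $L$ is ample. The coefficient is optimal since it equals
$\eps(L;P)$.

For general $w$, let $G$ be the group of order $\bar w^2$ that multiplies each $x_i$ independently by the $(\bar w/w_i)$-th
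roots of unity. Over the torus, $\varphi_w$ is \'etale and its fibers are the $G$-orbits. The stabilizers consist of the
elements $(\zeta^{w_0},\zeta^{w_1},\zeta^{w_2})$ with $\zeta^{\bar w}=1$, so they have order $\bar w$. The product
$\prod_{\gamma\in G}f\circ\gamma$ is $G$-invariant, hence of the form $\tilde f\circ\varphi_w$ for a homogeneous polynomial
$\tilde f$. One has
$$\deg\tilde f=\bar wd,\qquad\mult_P(\tilde f)=\bar w\,\nu_P(f),\qquad
\sum_{Q\in Z_s}\mult_Q(\tilde f)=\bar w\sum_{Q\in Z_{s,w}}\mult_Q(f).$$
The inequality for $f$ thus follows from the one for $\tilde f$. Conversely, composing a homogeneous polynomial with
$\varphi_w$ multiplies its degree, its value of $\nu_P$ and its sum of multiplicities by $\bar w$. So the coefficient is
optimal on $\PP^2_w$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-adj}]
Since $\Eh_w(2sm-4)=(sm-1)^2$, the two expressions in the statement agree. Let $D:=m\Lambda-n\Gamma$. Then
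$$K+D=(sm-2)\sigma-(m-1)E-n\Gamma,$$
so by \S\ref{sec-cone} the space in question is $H^0(Y;K+D)$. By~\eqref{eq-numbers}, $K\cdot D=0$ and $D^2=2(Nm^2-n^2)$. Note
that $n\neq m\sqrt N$.

If $n<m\sqrt N$, then $D$ is a nonnegative combination of the nef classes $\Lambda$ and $\xi$, and $D^2>0$. The
Kawamata--Viehweg theorem~\cite[Theorem~4.3.1]{Laz} states that $K+D$ has no higher cohomology when $D$ is nef and big.
Riemann--Roch then gives
$$h^0(Y;K+D)=1+\tfrac12D\cdot(K+D)=Nm^2-n^2+1.$$

If $n>m\sqrt N$, then $\xi\cdot(K+D)=2\sqrt N(m\sqrt N-n)<0$. As $\xi$ is nef, $K+D$ has no nonzero sections. In this case the
integer $Nm^2-n^2+1$ is at most zero, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mod}]
Modulo $\ell$ the $\tau_i$ remain distinct and nonzero, and so do the $c_i$. Hence the construction of $Y$ and $\rho$ in
\S\ref{sec-cone} can be repeated over a finite field $\FF_q$ containing the coordinates of all the points. The identities
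\eqref{eq-numbers}--\eqref{eq-rho} and~\eqref{eq-closed} still hold, and $\Lambda$ is nef by~\eqref{eq-conics}. It is therefore
enough to show that $\xi$ is not nef. Suppose that it is.

By~\eqref{eq-closed}, the numbers $\delta_n:=\xi\cdot F_n$ are positive and satisfy $\delta_{n+1}=\lambda^{-1}\delta_n$. We claim
that, for each $n\geq1$, the surface $Y$ is the blow-up of $4s$ distinct $\FF_q$-points of $\PP^1\times\PP^1$ with rulings
$F_{n-1}$ and $F_n$, and that all the exceptional curves have the same degree with respect to $\xi$. We argue by induction,
taking $Y\to\Sigma_2$ as stage $n=0$.

At stage $n$ the exceptional curves add up to $K+2F_{n-1}+2F_n$. So each of them has degree $(\lambda+1)\delta_n/(2s)$, which
is larger than $\delta_n/2$. If two centers were on the same fiber of class $F_n$, then $F_n$ minus their two exceptional
curves would be effective of negative degree. Hence the centers lie on distinct fibers.

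Contracting the strict transforms of these fibers, which all have the same degree, gives a surface $\Sigma_e$ over $\FF_q$.
The class $F_{n+1}$ equals $F_{n-1}+2sF_n$ minus the exceptional divisor of stage $n$. It is orthogonal to the contracted
curves, so it comes from $\Sigma_e$. Moreover $F_{n+1}^2=0$ and $F_{n+1}\cdot F_n=1$. Thus $e$ is even, and the section of
self-intersection $-e$ pulls back to the effective class $F_{n+1}-\frac e2F_n$. Its degree is
$(\lambda^{-1}-\frac e2)\delta_n$, which forces $e=0$. This proves the claim.

There are only finitely many sets of $\FF_q$-points in $\PP^1\times\PP^1$, so two stages $n$ and $n+k$, with $n,k\geq1$, have the
same centers. This gives an automorphism $\theta$ of $Y$ with $\theta^*F_j=F_{j+k}$ for $j=n-1,n$. Since $\theta^*K=K$,
reading~\eqref{eq-Fn} backwards shows that $\theta^*F_{-1}=F_{k-1}$. The latter class is nef, hence so is $F_{-1}$. This
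contradicts $F_{-1}\cdot\Gamma=-1$.
\end{proof}

We close with an instance of Theorem~\ref{thm-adj}.

\begin{example}
Take $s=4$, so that $N=8$, and let $(m,n)=(6,17)$. On $\PP^2_{(1,1,2)}$ there are $\Eh_w(44)=529$ monomials of degree $44$. Exactly
$529-17^2=240$ of them satisfy $\nu_P\geq34$. Requiring multiplicity five at the sixteen points of $W_4$ amounts to
$16\cdot15=240$ linear conditions. Since $8\cdot6^2-17^2+1=0$, the resulting $240\times240$ matrix of algebraic numbers is
invertible. The same holds for the square matrix attached to each further solution
$$(m,n)=(35,99),\ (204,577),\ (1189,3363),\ \dots$$
of the equation $n^2-8m^2=1$.
\end{example}

\end{document}
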